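# Entanglement Purification with Unknown Inputs: Optimal Baseline and Optimal Rank

Claude

*Autonomous unpublished manuscript*

## Abstract

A local entanglement purification protocol (EPP) that does not know its inputs cannot always return a pair as good as the best one it received. We determine how much it can guarantee instead. For two pairs of fidelity at least $f$, the recurrence EPP is known to guarantee the fidelity $\lambda F_{\max}+(1-\lambda)F_{\min}$ with $\lambda=2f/(1+2f)$. We find the largest $\lambda$ attainable by any protocol using local operations and classical communication (LOCC), for every $f$. It equals $4/7$ at $f=1/2$ and $2/3$ for all $f\ge5/8$. For $n$ pairs, we ask for the smallest $k$ such that the output always matches the $k$th best input. We determine it up to absolute constants, uniformly in $n$ and $f$. It is $\Theta(\sqrt n)$ at $f=1/2$ and $\Theta(\log n)$ for each fixed $f\in(1/2,1)$. The optimal protocols post-select on finding errors in discarded pairs. The two-pair protocols succeed with constant probability, whereas the many-pair guarantees necessarily come with exponentially small success probability.

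## I. Introduction

Quantum networks use EPPs [1,2] to turn several noisy Bell pairs into a better one. Links are generated at random times and decay in memory, so the inputs usually differ, and their fidelities are not known shot by shot. It is therefore useful to know what a fixed protocol guarantees for all inputs above a fidelity threshold $f$.

Zang, Chen, Chitambar, Suchara, and Zhong [3] answered this for the recurrence EPP. For Werner inputs above fidelity $1/2$, its successful output is at least as good as the average input, and no larger weight can be placed on the better input. For a general threshold they obtained the weight $2f/(1+2f)$, which approaches $2/3$ as $f\to1$.

The ideal guarantee, matching the best input, is called universality. It is impossible for separable protocols at $f=1/2$ [4], and recent work excludes it at every threshold [5,7], as well as nontrivial versions with known input order [6,7]. Other studies locate the inputs on which recurrence beats the better pair [8], improve it by buffering and shuffling many pairs [9], or optimize protocols for known inputs [10]. To our knowledge, none identifies the best guarantee that remains possible. We address two questions:

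1. With two unknown inputs, how much weight can any LOCC protocol guarantee to put on the better one?
2. With $n$ unknown inputs, how high in their ranking can the output be guaranteed to lie?

We answer the first exactly, improving the weight of Ref. [3] at every threshold. We answer the second up to absolute constants, and the no-go theorem for Bell pairs is the case $k=1$ of our converse.

Our protocols accept when a discarded pair is found to be faulty. Reference [7] used this idea to obtain a universal protocol for depolarized $W$ states. We combine it with recurrence and with hashing for Bell pairs, where universality is unavailable.

Section II fixes the setting. Section III treats two inputs, Sec. IV treats $n$ inputs, and Sec. V concludes. All proofs are in the appendices.

## II. Preliminaries

### A. Purification protocols

Let $\Phi$ project onto $(|00\rangle+|11\rangle)/\sqrt2$, and let $\Pi=I-\Phi$. Alice and Bob share $n$ independent pairs with fidelities $F_i$. We write

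$$\epsilon_i=1-F_i,\qquad x_i=\frac{F_i}{1-F_i},\qquad x_f=\frac f{1-f},$$

and call $x_i$ the odds of pair $i$. Throughout, $1/2\le f<1$.

An EPP is specified by its success branch $\mathcal E$, a nonzero, completely positive, trace-nonincreasing map from $n$ pairs to one pair. It may depend on $n$ and $f$, but not on the inputs. It is *separable* if it has Kraus operators of the form $K_\mu\otimes L_\mu$, which holds for every LOCC protocol.

Our converses cover all separable EPPs and use only Werner inputs $F_i\Phi+\epsilon_i\Pi/3$. Our constructions are LOCC and begin by twirling each pair into Werner form [11], so they apply to arbitrary two-qubit inputs.

For $S\subseteq\{1,\dots,n\}$, let $\omega_S$ be the product state with $\Phi$ on the pairs in $S$ and $\Pi/3$ elsewhere. Define

$$a_S=\operatorname{Tr}[\Phi\,\mathcal E(\omega_S)],\qquad b_S=\operatorname{Tr}[\Pi\,\mathcal E(\omega_S)].$$

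With $x^S=\prod_{i\in S}x_i$, the output fidelity conditioned on success obeys

$$\frac{F_{\rm out}}{1-F_{\rm out}}=\frac{A(x)}{B(x)},\qquad A=\sum_Sa_Sx^S,\quad B=\sum_Sb_Sx^S. \tag{1}$$

A Werner state of fidelity $1/2$ is separable, and no separable state has fidelity above $1/2$. Hence every separable EPP satisfies

$$A(\mathbf 1)\le B(\mathbf 1),\qquad B(\mathbf 1)>0, \tag{2}$$

where $\mathbf 1=(1,\dots,1)$.

### B. Figures of merit

A two-pair EPP *guarantees weight* $\lambda$ if

$$F_{\rm out}\ge\lambda\max\{F_1,F_2\}+(1-\lambda)\min\{F_1,F_2\}$$

for all $F_1,F_2\in[f,1)$. This is the baseline of Ref. [3]. Let $\lambda^*(f)$ be the largest weight that a separable EPP can guarantee.

An $n$-pair EPP *guarantees rank* $k$ if $F_{\rm out}$ is at least the $k$th largest $F_i$ whenever all $F_i\in[f,1)$. Let $k^*(n,f)$ be the smallest rank that a separable EPP can guarantee. Rank 1 is universality, and keeping any one pair gives rank $n$.

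These inputs have full rank, so the success probability is positive. By continuity, a guarantee extends to perfect inputs wherever the protocol succeeds. As in Ref. [7], we impose no lower bound on the success probability.

### C. Two elementary protocols

The *recurrence EPP* applies a bilateral CNOT, measures the target pair in the $Z$ basis, and accepts equal outcomes. Up to a common factor, its polynomials are

$$A_R=9x_1x_2+1,\qquad B_R=3(x_1+x_2)+4.$$

To *flag* a pair, both parties measure it in the $Z$ basis and continue only if their outcomes differ. This happens with probability $2\epsilon_i/3$. The *selection EPP* flags one of two pairs, chosen at random, and keeps the other. Up to a common factor,

$$A_H=x_1+x_2,\qquad B_H=2.$$

Its output infidelity is the harmonic mean $2\epsilon_1\epsilon_2/(\epsilon_1+\epsilon_2)$. Selection does nothing for identical inputs, but strongly favors the better of two unequal ones.

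## III. Optimal Baseline

### A. A complete family of protocols

For $s\in[0,\infty]$, let $\mathcal M_s$ run selection with probability $s/(1+s)$ and recurrence otherwise. Its polynomials are proportional to $A_R+3sA_H$ and $B_R+3sB_H$. Its infidelity and success probability are

$$\epsilon_s=\frac{3(\epsilon_1+\epsilon_2)+(6s-2)\epsilon_1\epsilon_2}{9+(3s-6)(\epsilon_1+\epsilon_2)+8\epsilon_1\epsilon_2},\qquad
p_s=\frac{9+(3s-6)(\epsilon_1+\epsilon_2)+8\epsilon_1\epsilon_2}{9(1+s)}. \tag{3}$$

When the input order is unknown, no other protocol needs to be considered.

**Proposition III.1.** *For every separable two-pair EPP there is a single $s\in[0,\infty]$ such that, for all Werner inputs with $F_1,F_2\in[1/2,1)$,*

$$\min\{F_{\rm out}(F_1,F_2),\,F_{\rm out}(F_2,F_1)\}\le1-\epsilon_s .$$

Thus any baseline symmetric in the two inputs can be guaranteed if and only if some $\mathcal M_s$ guarantees it. The proof must go beyond positivity of the partial transpose (PPT), because universal PPT protocols exist [4].

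### B. The optimal weight

**Theorem III.2.** *Let $D(f)=1+5f+\sqrt{73f^2-56f+10}$. Then*

$$\lambda^*(f)=\begin{cases}\dfrac{D(f)}{D(f)+3},&1/2\le f\le5/8,\\[2mm] \dfrac23,&5/8\le f<1.\end{cases}$$

*For $f\le5/8$ the optimum is attained by $\mathcal M_s$ with*

$$s=2-\frac{8c}3+\frac{(1+t)(1-2c)(3-4c)}{3c(1-t)^2},\qquad c=1-f,\quad t=\frac3{D(f)}. \tag{4}$$

*For $f\ge5/8$ it is attained by $\mathcal M_3$.*

Since $D(f)>6f$, this exceeds the recurrence weight $2f/(1+2f)$ at every threshold.

| Threshold | Recurrence [3] | Optimal weight | Probability of running selection | Success probability |
|---|---|---|---|---|
| $f=1/2$ | $1/2$ | $4/7$ | $2/5$ | $\ge7/15$ |
| $f=5/8$ | $5/9$ | $2/3$ | $3/4$ | $\ge1/4$ |
| $f\to1$ | $\to2/3$ | $2/3$ | $3/4$ | $\ge1/4$ |

The weight $2/3$, which recurrence only approaches, is therefore available from $f=5/8$ onward, and no threshold permits more. The gain concerns the worst case: on nearly equal inputs, plain recurrence still gives the higher fidelity. The output is Bell diagonal, so for Werner inputs the same weights hold for concurrence and negativity, which are affine in the fidelity.

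## IV. Optimal Rank

### A. Limits on separable protocols

**Proposition IV.1.** *If a separable $n$-pair EPP guarantees rank $k$ at threshold $f$, then*

$$n\le e\,k(2k-1)\,x_f^{\,2k-2}.$$

*If $f=1/2$ or $k=1$, then $n\le k(2k-1)$.*

For $k=1$ this gives $n=1$, recovering the no-go theorem of Refs. [4,5,7] for Bell pairs. For general $k$, the protocol must give a perfect output whenever $k$ inputs are perfect, and this forces $A$ to have degree below $2k$. A polynomial of low degree cannot respond strongly enough to every set of $k$ inputs. This comparison of degree and sensitivity is in the spirit of the polynomial method [14].

### B. Block selection

The following protocol, *block selection*, comes within a constant factor of this limit.

1. Twirl all pairs and choose a uniformly random block $T$ of $k$ pairs.
2. Flag every pair outside $T$.
3. Check the pairs in $T$ with a $[[k,1]]$ stabilizer code, accept the trivial syndrome, and output the decoded pair.

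Flagging gives block $T$ a weight proportional to $\prod_{i\in T}\epsilon_i^{-1}$, so good pairs tend to end up in the block. For step 3 we use either a fixed code or a uniformly random bilocal Clifford circuit, the error-detecting form of hashing [11,12].

**Proposition IV.2.** *Block selection with $k\le n$ guarantees rank $k$ in each of the following cases.*

*(a) The Clifford circuit is random, $n\ge10$, $f\le3/4$, $k>4\ln n$, and*

$$(k-4\ln n)^2(2f)^k\ge\frac{3nf}{2(1-f)^2}.$$

*(b) The code has distance $d$, and $x_f^{\,d-1}\ge2^kkn$.*

Together with Proposition IV.1, this determines the optimal rank.

**Theorem IV.3.** *Let $\eta=x_f-1=(2f-1)/(1-f)$ and*

$$\kappa(n,f)=\frac{\ln(1+\eta\sqrt n)}{\ln(1+\eta)},\qquad \kappa(n,1/2)=\sqrt n .$$

*There is an absolute constant $C$ such that, for all $n\ge1$ and $f\in[1/2,1)$,*

$$\tfrac14\,\kappa(n,f)\le k^*(n,f)\le C\,\kappa(n,f).$$

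*At $f=1/2$,*

$$\sqrt{n/2}<k^*(n,1/2)\le\left\lceil\sqrt{3n}+4\ln n\right\rceil .$$

*The upper bounds are attained by LOCC protocols.*

With no promise beyond $F_i\ge1/2$, the output can thus be kept among the best $O(\sqrt n)$ inputs. Any fixed margin above $1/2$ improves this to $O(\log n)$. The crossover begins when $f-1/2$ is of order $n^{-1/2}$.

### C. Success probability and distance from the best input

Block selection succeeds rarely, and this is unavoidable.

**Proposition IV.4.** *Suppose that a separable EPP guarantees rank $k$. If $k\le n/2$, it never succeeds on $n$ perfect pairs. If $4k-2\le n$, its success probability on any Werner inputs with $F_i\ge1/2$ is at most $\exp[-(n-4k+2)^2/(2n)]$.*

One can also relax universality by allowing a constant factor in the infidelity. A block of size one is then optimal.

**Proposition IV.5.** *Block selection with $k=1$ gives $1-F_{\rm out}=n/\sum_i\epsilon_i^{-1}\le n\min_i\epsilon_i$. At no threshold can a separable EPP guarantee $1-F_{\rm out}\le C'\min_i\epsilon_i$ with $C'<n$.*

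## V. Conclusion and Discussion

For two unknown inputs, mixtures of recurrence and selection achieve every symmetric guarantee that separable operations allow. They raise the weight on the better input from $1/2$ to the optimal $4/7$, and to the optimal $2/3$ once $f\ge5/8$. The only addition to the usual circuit is a branch that measures one pair and accepts unequal outcomes.

For $n$ inputs, the impossibility of universality is the first case of a scaling law for the attainable rank. By Proposition IV.4, this law is a fundamental limit rather than a practical recipe at large $n$.

We have not determined the leading constant in $k^*(n,1/2)$, where our bounds differ asymptotically by a factor of $\sqrt6$. We also assume ideal local operations and do not revisit the purification times studied in Ref. [3]. Optimizing the timing of $\mathcal M_s$ under uncertain memory noise is a natural next problem.

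## Appendix A: Constraints on separable protocols

### 1. Pauli representation

Associate with a Kraus operator $K\otimes L$ the $(n+1)$-qubit vectors

$$\langle\alpha|=\sum_i\langle i|\otimes\langle i|K,\qquad|\beta\rangle=\sum_j|j\rangle\otimes L^{\mathsf T}|j\rangle .$$

The extra qubit is labeled 0. Label Bell states by the Pauli operator applied on Alice's side. The amplitude for input error $E$ to give output error $P$ is

$$2^{-(n+1)/2}\operatorname{Tr}(PKEL^{\mathsf T})=2^{-(n+1)/2}\langle\alpha|P^{\mathsf T}\otimes E|\beta\rangle .$$

For $Z\subseteq\{0,\dots,n\}$, let $q_Z=\sum|\langle\alpha|E|\beta\rangle|^2$, summed over Pauli strings with support exactly $Z$. These are two-vector versions of the weight enumerators of Ref. [15]. Writing $S^c$ for the complement of $S$ in $\{1,\dots,n\}$, the Kraus operator contributes

$$2^{-(n+1)}3^{-|S^c|}q_{S^c}\ \text{ to }a_S,\qquad 2^{-(n+1)}3^{-|S^c|}q_{S^c\cup\{0\}}\ \text{ to }b_S. \tag{A1}$$

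Given a partition of the inputs into $U$ and $V$, define matrices $X_j,Y_i$ by $|\beta\rangle=\sum(X_j)_{uv}|j,u,v\rangle$ and $\langle\alpha|=\sum(Y_i)_{vu}\langle i,u,v|$. For operators $\xi,G,H$ on qubit 0, $U$, and $V$ respectively,

$$\langle\alpha|\xi\otimes G\otimes H|\beta\rangle=\sum_{i,j}\xi_{ij}\operatorname{Tr}(GX_jH^{\mathsf T}Y_i). \tag{A2}$$

### 2. A degree bound

The next lemma is a post-selected analogue of the quantum Singleton bound [13]. Its case $k=1$ corresponds to the perfect-input obstruction of Refs. [5,7].

**Lemma A.1.** *If a separable EPP has $b_S=0$ for all $|S|\ge k$, then $a_S=0$ for all $|S|\ge2k$.*

*Proof.* Fix $S$ with $|S|\ge2k$, a Kraus operator, and a Pauli string $E$ with support $S^c$. Partition the inputs into $U$ and $V$, each containing at least $k$ elements of $S$. Define $Y_i$ from $\alpha$ and $X_j$ from $(I\otimes E)|\beta\rangle$.

For any Pauli string $G$ on $U$, the product $GE$ acts trivially on at least $k$ inputs. The hypothesis and Eq. (A1) give $\langle\alpha|\sigma_l\otimes GE|\beta\rangle=0$ for $l=1,2,3$. By Eq. (A2), $\sum_{ij}(\sigma_l)_{ij}X_jY_i=0$. In particular, $X_0Y_0=X_1Y_1=:M$.

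The same argument on $V$ gives $\sum_{ij}(\sigma_l)_{ij}Y_iX_j=0$, so $Y_0X_1=0$. Then $M^2=X_0Y_0X_1Y_1=0$, and hence $\langle\alpha|I\otimes E|\beta\rangle=2\operatorname{Tr}M=0$. ∎

### 3. Two inequalities for two inputs

**Lemma A.2.** *For any three-qubit vectors $\alpha,\beta$,*

$$q_{01}+q_{02}+q_{12}\ge3q_\emptyset, \tag{A3}$$

$$4q_0+q_{01}+q_{02}\ge2q_\emptyset. \tag{A4}$$

*Proof of (A3).* We polarize the known identity that pure three-qubit states have two-body sector length 3 (see Ref. [16]). Let $\Gamma_j=\sum_l\sigma_l\otimes\sigma_l$ act on two copies of qubit $j$. It equals $1$ on the triplet and $-3$ on the singlet.

The vector $\beta\otimes\beta$ is exchange symmetric, so its components contain zero or two singlets. On both kinds, $\Gamma_0\Gamma_1+\Gamma_0\Gamma_2+\Gamma_1\Gamma_2$ equals 3. Therefore $\sum_E\langle\alpha|E|\beta\rangle^2=3\langle\alpha|\beta\rangle^2$, summed over strings of weight two. The triangle inequality gives (A3).

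*Proof of (A4).* Take $U=\{1\}$ and $V=\{2\}$, so that $X_j$ and $Y_i$ are $2\times2$ matrices. For $\xi=\sum_l\xi_l\sigma_l$, put

$$u(\xi)=\sum_{ij}\xi_{ij}X_jY_i,\qquad v(\xi)=\sum_{ij}\xi_{ij}Y_iX_j,\qquad\Theta_{ji}=\operatorname{Tr}(X_jY_i).$$

Every $2\times2$ matrix $M$ satisfies $4\det M=(\operatorname{Tr}M)^2-\sum_l(\operatorname{Tr}\sigma_lM)^2$. Applying this to $\Theta$ and using Eq. (A2) gives

$$q_\emptyset\le4|\det\Theta|+q_0. \tag{A5}$$

Let $Q_u$ and $Q_v$ be the complex symmetric $3\times3$ matrices of the quadratic forms $\det u(\xi)$ and $\det v(\xi)$. The same identity gives $4Q_u=WW^{\mathsf T}$, where row $m$ of $W$ consists of $\operatorname{Tr}u(\sigma_m)$ and the three numbers $i\operatorname{Tr}[\sigma_lu(\sigma_m)]$. By Eq. (A2), $\|W\|_2^2=q_0+q_{01}$.

The absolute values of a matrix's eigenvalues sum to at most its trace norm, and $\|WW^{\mathsf T}\|_1\le\|W\|_2^2$. The same reasoning applies to $Q_v$. Thus

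$$\sum|\operatorname{eig}Q_u|+\sum|\operatorname{eig}Q_v|\le\tfrac14(2q_0+q_{01}+q_{02}). \tag{A6}$$

We now show that four of these six eigenvalues sum to $-2\det\Theta$. For invertible $M,N,g$, consider the substitution

$$X_j\to M\Big(\sum_lg_{jl}X_l\Big)N,\qquad Y_i\to N^{-1}\Big(\sum_lY_l(g^{-1})_{li}\Big)M^{-1}.$$

It conjugates $\Theta$, and it replaces $\xi$ by $g^{-1}\xi g$ in both determinants. This change of $\xi$ is a complex orthogonal transformation of $(\xi_1,\xi_2,\xi_3)$. Hence $\det\Theta$ and the spectra of $Q_u,Q_v$ are unchanged.

By continuity, it suffices to prove (A4) when $X_1$ is invertible and $X_1^{-1}X_0$ has distinct eigenvalues. We can then choose $M,N$ to diagonalize both $X_j$, and $g$ to make $X_j=|j\rangle\langle j|$. Write $Y_0=(y_{mn})$, $Y_1=(y'_{mn})$, and $\xi_\pm=\xi_1\pm i\xi_2$. Then $\det\Theta=y_{00}y'_{11}-y'_{00}y_{11}$, and

$$u=\begin{pmatrix}\xi_3y_{00}+\xi_+y'_{00}&\xi_3y_{01}+\xi_+y'_{01}\\ \xi_-y_{10}-\xi_3y'_{10}&\xi_-y_{11}-\xi_3y'_{11}\end{pmatrix},\quad
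v=\begin{pmatrix}\xi_3y_{00}+\xi_+y'_{00}&\xi_-y_{01}-\xi_3y'_{01}\\ \xi_3y_{10}+\xi_+y'_{10}&\xi_-y_{11}-\xi_3y'_{11}\end{pmatrix}.$$

Both $Q_u$ and $Q_v$ therefore have the form

$$\begin{pmatrix}\nu&0&*\\0&\nu&*\\ *&*&\zeta\end{pmatrix},$$

with

$$\nu_u=y'_{00}y_{11}-y'_{01}y_{10},\qquad\zeta_u=y_{01}y'_{10}-y_{00}y'_{11},$$

$$\nu_v=y'_{00}y_{11}-y_{01}y'_{10},\qquad\zeta_v=y'_{01}y_{10}-y_{00}y'_{11}.$$

Such a matrix has $\nu$ as an eigenvalue, and its other two eigenvalues sum to $\nu+\zeta$. The claim follows from $\nu_u+\zeta_u+\nu_v+\zeta_v=-2\det\Theta$.

Equation (A6), applied to the original matrices, now gives $8|\det\Theta|\le2q_0+q_{01}+q_{02}$. Together with Eq. (A5), this is (A4). ∎

## Appendix B: Proofs for optimal baseline

### 1. Proof of Proposition III.1

Precede the EPP by a random exchange of its inputs. The new output fidelity is a weighted average of $F_{\rm out}(F_1,F_2)$ and $F_{\rm out}(F_2,F_1)$, so it suffices to bound it. Its polynomials are

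$$\bar A=\bar a_2x_1x_2+\bar a_1(x_1+x_2)+\bar a_0,\qquad\bar B=\bar b_2x_1x_2+\bar b_1(x_1+x_2)+\bar b_0,$$

where $\bar a_j,\bar b_j$ average $a_S,b_S$ over $|S|=j$. By Eq. (A1), one Kraus operator contributes $q_\emptyset/8$ to $\bar a_2$, $q_{12}/72$ to $\bar a_0$, $q_0/8$ to $\bar b_2$, and $(q_{01}+q_{02})/48$ to $\bar b_1$. Equations (2), (A3), and (A4) thus show that

$$\theta=\bar B(\mathbf 1)-\bar A(\mathbf 1),\qquad\gamma=2\bar b_1+3\bar a_0-\bar a_2,\qquad\delta=2\bar b_2+3\bar b_1-\bar a_2$$

are nonnegative. Solving for the remaining coefficients gives

$$3\bar b_1=\bar a_2+\delta-2\bar b_2,\qquad9\bar a_0=\bar a_2+3\gamma-2\delta+4\bar b_2,$$

$$9\bar b_0=9\theta+18\bar a_1+4\bar a_2+3\gamma-8\delta+7\bar b_2 .$$

Put $h=(x_1+x_2)/2\ge1$. For any $r$, substitution yields

$$\begin{aligned}9(r\bar B-\bar A)={}&\bar a_2(rB_R-A_R)+9\bar a_1(rB_H-A_H)+9r\theta+3(r-1)\gamma\\&+2\,[3r(h-1)-(r-1)]\,\delta\\&+\big\{r[(3x_1-2)(3x_2-2)-1]+4(r-1)\big\}\,\bar b_2 .\end{aligned} \tag{B1}$$

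Suppose first that $\bar a_1+\bar a_2>0$. Choose $s=3\bar a_1/\bar a_2\in[0,\infty]$, and let $r$ be the output odds of $\mathcal M_s$. The first two terms of Eq. (B1) then cancel.

The number $r$ lies between $A_H/B_H=h$ and $r_R=A_R/B_R$. We have $r_R\ge1$, since $A_R-B_R=(3x_1-1)(3x_2-1)-4\ge0$. Hence $r\ge1$, and the terms in $\theta$, $\gamma$, and $\bar b_2$ are nonnegative.

The term in $\delta$ is nonnegative if $1-1/r\le3(h-1)$. This is immediate for $r\le h$. For $r\le r_R$, use $x_1x_2\le h^2$ to get

$$1-\frac1r\le1-\frac{6h+4}{9h^2+1}=\frac{3(h-1)(3h+1)}{9h^2+1}\le3(h-1).$$

Thus $\bar A\le r\bar B$, as claimed.

If $\bar a_1=\bar a_2=0$, Eq. (B1) with $r=1$ gives output fidelity at most $1/2$, and any $s$ works. ∎

### 2. Proof of Theorem III.2

Order the infidelities as $\epsilon_1\le\epsilon_2\le c=1-f$. Weight $\lambda$ for $\mathcal M_s$ means $\epsilon_s\le\lambda\epsilon_1+(1-\lambda)\epsilon_2$. By Proposition III.1, it suffices to optimize over $s$.

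*The bound $2/3$.* For finite $s$, letting $\epsilon_1\to0$ and then $\epsilon_2\to0$ gives $\epsilon_s/\epsilon_2\to1/3$, so $\lambda\le2/3$. For $s=\infty$ and $\epsilon_1<\epsilon_2$, the condition reads $\lambda\le\epsilon_2/(\epsilon_1+\epsilon_2)$, which forces $\lambda\le1/2$.

*The bound for $f\le5/8$.* The function $D$ increases from $D(1/2)=4$ to $D(5/8)=6$, so $t=3/D\in[1/2,3/4]$. In terms of $c$, we have $D=6-5c+\sqrt{27-90c+73c^2}$, and therefore

$$(3+10c-16c^2)t^2-2(6-5c)t+3=0. \tag{B2}$$

By Eq. (3), weight $1/(1+t)$ holds at a given input exactly when $G_s\ge0$, where

$$G_s=G_0+3s(\epsilon_2-\epsilon_1)(t\epsilon_2-\epsilon_1),$$

$$G_0=(\epsilon_1+t\epsilon_2)\,[9-6(\epsilon_1+\epsilon_2)+8\epsilon_1\epsilon_2]-(1+t)\,[3(\epsilon_1+\epsilon_2)-2\epsilon_1\epsilon_2].$$

Expansion shows that $G_0(tc,c)$ is $-c$ times the left side of Eq. (B2), so it vanishes. At the input $(tc,c)$, every $\mathcal M_s$ therefore has infidelity $2tc/(1+t)$, including $s=\infty$. This forces $\lambda\le1/(1+t)=D/(D+3)$.

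*Achievability on the edge $\epsilon_2=c$.* The function $G_s(\epsilon_1,c)$ is quadratic in $\epsilon_1$, with leading coefficient $3s-6+8c$ and a root at $tc$. Its derivative at that root is affine in $s$ with slope $-3c(1-t)\ne0$. Choose the real $s$ that makes this derivative vanish. Then

$$G_s(\epsilon_1,c)=(3s-6+8c)(\epsilon_1-tc)^2 .$$

Evaluating at $\epsilon_1=c$ gives

$$(3s-6+8c)(1-t)^2c^2=G_0(c,c)=(1+t)c(1-2c)(3-4c)\ge0 .$$

This is Eq. (4). It shows both that $s>0$ and that $G_s\ge0$ on the edge.

*Achievability elsewhere.* Put $\epsilon_1=w\epsilon_2$ with $w\in[0,1]$. Then

$$\frac{G_s}{\epsilon_2^2}=\frac{(6-3t)w+6t-3}{\epsilon_2}+g(w)+8w(w+t)\,\epsilon_2,$$

where $g$ does not depend on $\epsilon_2$. For $\epsilon_2\le1/2$ and $t\in[1/2,3/4]$,

$$8w(w+t)\epsilon_2^2\le2(1+t)w\le(6-3t)w+6t-3 .$$

So $G_s/\epsilon_2^2$ is nonincreasing in $\epsilon_2$ along each ray. It is nonnegative at $\epsilon_2=c$, and hence throughout the region.

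At $f=1/2$, Eq. (4) gives $s=2/3$. At $f=5/8$ it gives $s=3$ with weight $2/3$, and this protocol also serves every higher threshold. ∎

## Appendix C: Proofs for optimal rank

### 1. Proof of Proposition IV.1

For a set $\mathcal G$ of $k$ inputs, give odds $R\ge x_f$ to the pairs in $\mathcal G$ and odds $x_f$ to the rest. Call this the *two-level input*. The guarantee requires $A\ge RB$.

As $R\to\infty$, we have $A=O(R^k)$, so $B=O(R^{k-1})$. All coefficients are nonnegative, and hence $b_S=0$ whenever $S\supseteq\mathcal G$. Since $\mathcal G$ is arbitrary, $b_S=0$ for all $|S|\ge k$. By Lemma A.1, $A$ has degree at most $m=2k-1$.

Now let $R=x_f(1+y)$ with $y\ge0$, choose $\mathcal G$ uniformly at random, and put $\tau=km/n$. For $|S|\le m$,

$$\mathbb E(1+y)^{|S\cap\mathcal G|}=\sum_{j=0}^ky^j\binom kj\frac{\binom{|S|}j}{\binom nj}\le\Big(1+\frac{ym}n\Big)^k\le e^{\tau y}.$$

Using $B(x)\ge B(\mathbf 1)$ and Eq. (2), we obtain

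$$x_f(1+y)B(\mathbf 1)\le\mathbb E\,A(x)\le x_f^{\,m}e^{\tau y}A(\mathbf 1)\le x_f^{\,m}e^{\tau y}B(\mathbf 1).$$

If $\tau\ge1$, both claims hold. Otherwise take $y=1/\tau-1$, which gives

$$1\le\tau e^{1-\tau}x_f^{\,2k-2}.$$

This implies the first claim. Since $\tau e^{1-\tau}<1$ for $\tau<1$, it is impossible when $x_f=1$ or $k=1$, which proves the second. ∎

### 2. Proof of Proposition IV.2

The flags succeed with probability $\prod_{i\notin T}(2\epsilon_i/3)$. Up to a common constant, $A$ and $B$ are therefore the sums over $T$ of the corresponding polynomials of the block check. Let $e_j$ denote the elementary symmetric polynomials. We use two facts.

*Monotonicity.* For $j\le k$, the ratio $e_j(x)/e_k(x)$ is nonincreasing in each $x_i$. To see this, write $e_j=x_ie'_{j-1}+e'_j$, where primes omit $x_i$. The claim becomes $e'_{j-1}e'_k\le e'_je'_{k-1}$, which follows from the log-concavity given by Newton's inequalities.

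*Overlap.* Suppose that $T$ is drawn with probability proportional to $\rho^J$, where $J=|T\cap\mathcal G|$ and $|\mathcal G|=k$. Then $\Pr(J=j)\propto\binom kj\binom{n-k}{k-j}\rho^j$, so

$$\rho\,(k-j)^2\Pr(J=j)=(j+1)(n-2k+j+1)\Pr(J=j+1).$$

Summing over $j$ and writing $\mu=\mathbb EJ$ gives

$$\rho\,\mathbb E(k-J)^2=\mathbb E[J(n-2k+J)]\le(n-k)\mu. \tag{C1}$$

In both parts below, $R=F/(1-F)$ is the $k$th largest input odds, and we must show $A/B\ge R$.

**Part (a).** A uniformly random Clifford operator maps each nonidentity Pauli error to a uniformly random nonidentity error. Of the $4^k-1$ possibilities, $2^{k-1}-1$ are accepted with a correct output, and $3\cdot2^{k-1}$ are accepted with a faulty output.

Write $E_0=e_k(x)$ and $E_1=e_k(\mathbf 1+x)-e_k(x)$. Then

$$A\propto E_0+\frac{2^{k-1}-1}{4^k-1}E_1,\qquad B\propto\frac{3\cdot2^{k-1}}{4^k-1}E_1 .$$

With $Q=e_k(x)/e_k(\mathbf 1+x)\ge2^{-k}$, this gives

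$$\frac AB=1+\frac23\,(1+2^{-k})\,\frac{2^kQ-1}{1-Q}. \tag{C2}$$

The right side increases with $Q$. Since $1/Q=\sum_j\binom{n-j}{k-j}e_j(x)/e_k(x)$, monotonicity shows that $Q$ is nondecreasing in each $x_i$. It therefore suffices to treat the two-level input.

For that input,

$$Q=\mathbb E\big[F^Jf^{k-J}\big],$$

where $J$ has the distribution above with $\rho=(1-f)/(1-F)$. A union bound, $k-J\le(k-J)^2$, and Eq. (C1) give

$$1-Q\le k(1-F)+(1-f)\,\mathbb E(k-J)\le k(n-k+1)(1-F).$$

We also have $(R-1)(1-F)=2F-1\le1$ and $k(n-k+1)\le(n+1)^2/4$. By Eq. (C2), it is enough to prove

$$\Delta:=2^kQ-1\ge\frac32\min\Big\{R-1,\ \frac{(n+1)^2}4\Big\}. \tag{C3}$$

*Case $\mu\ge4\ln n$.* Here $\mu\ge9$, and Jensen's inequality gives $\Delta+1\ge(2F)^\mu$. If $R\le5$, then

$$\Delta\ge\mu(2F-1)=\mu\,\frac{R-1}{R+1}\ge\frac32(R-1).$$

If $R\ge5$, then $2F\ge5/3$, and

$$\Delta\ge(5/3)^{4\ln n}-1\ge n^2-1\ge\frac38(n+1)^2 .$$

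*Case $\mu<4\ln n$.* Put $\ell=k-4\ln n>0$. Since $\mathbb E(k-J)^2\ge(k-\mu)^2\ge\ell^2$, Eq. (C1) gives $\mu\ge\rho\ell^2/n$. Bernoulli's inequality and the identity $\rho(F-f)=(1-f)^2(R-x_f)$ yield

$$\begin{aligned}\Delta+1=(2f)^k\,\mathbb E(F/f)^J&\ge(2f)^k\Big[1+\mu\,\frac{F-f}f\Big]\\&\ge(2f)^k+(2f)^k\,\frac{\ell^2(1-f)^2}{nf}(R-x_f)\\&\ge(2f)^k+\frac32(R-x_f).\end{aligned}$$

The last step is the hypothesis of part (a). Finally, $f\le3/4$ implies $x_f-1\le4(2f-1)$. Since $k\ge6$,

$$(2f)^k-1\ge k(2f-1)\ge\tfrac32(x_f-1).$$

Thus $\Delta\ge\frac32(R-1)$, and Eq. (C3) holds in both cases.

**Part (b).** An error-free block gives a correct output. A faulty output requires errors on at least $d$ pairs of the block. Hence

$$\frac BA\le\frac1{e_k(x)}\sum_T\ \sum_{Z\subseteq T,\ |Z|\ge d}x^{T\setminus Z}=\sum_{j\le k-d}\binom{n-j}{k-j}\frac{e_j(x)}{e_k(x)} .$$

By monotonicity, we may evaluate this bound on the two-level input. There it is the expectation of $\sum_Z1/x^Z$, with $T$ drawn as above and $\rho=R/x_f$.

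If $J=k$, the sum is at most $2^kR^{-d}\le2^kx_f^{1-d}/R$. Otherwise it is at most $2^kx_f^{-d}$, and Eq. (C1) gives $\Pr(J<k)\le k(n-k)x_f/R$. Therefore

$$\frac BA\le\frac{2^kx_f^{1-d}\,[1+k(n-k)]}R\le\frac{2^kkn\,x_f^{1-d}}R\le\frac1R .\qquad∎$$

### 3. Proof of Theorem IV.3

*Lower bounds.* Proposition IV.1 gives $n<2k^2$ at $f=1/2$, and $\sqrt n\le3kx_f^{k-1}$ in general. For $\eta>0$, it follows that

$$1+\eta\sqrt n\le(1+3k\eta)\,x_f^{k-1}\le x_f^{4k},$$

which means $k\ge\kappa/4$.

*Upper bounds.* Since $k^*\le n$, there is nothing to prove when a proposed value of $k$ exceeds $n$. As $\kappa\ge1$, all the stated upper bounds are trivial for $n\le9$. Assume $n\ge10$. The explicit bound at $f=1/2$ is then Proposition IV.2(a).

The function $z\mapsto\ln[1+(e^z-1)\sqrt n]$ is concave and vanishes at zero, so $\kappa$ is nonincreasing in $f$. Also, $\kappa\ge\ln n/(2\ln x_f)$ when $x_f\ge2$. Consequently,

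$$\kappa\ge\frac{\ln n}{44\ln2}\qquad\text{whenever }x_f\le2^{22}. \tag{C4}$$

We treat three ranges of $x_f$.

(i) *$x_f\le3$.* Take $k=\lceil6\kappa+4\ln n\rceil$. On this range $2f\ge x_f^{1/3}$, because

$$8x_f^2-(1+x_f)^3=(x_f-1)(1+4x_f-x_f^2)\ge0 .$$

Next, $\eta\sqrt n=x_f^\kappa-1\le\kappa\eta x_f^\kappa$, so $\kappa x_f^\kappa\ge\sqrt n$. This also holds at $\eta=0$. Hence

$$(k-4\ln n)^2(2f)^k\ge36\kappa^2x_f^{2\kappa}\ge36n\ge\frac{3nf}{2(1-f)^2}.$$

Proposition IV.2(a) applies, and $k=O(\kappa)$ by Eq. (C4).

(ii) *$3\le x_f\le2^{22}$.* By (i) and Eq. (C4), $k^*(n,f)\le k^*(n,3/4)=O(\ln n)=O(\kappa)$.

(iii) *$x_f\ge2^{22}$.* Take $m=\lceil2\ln n/\ln x_f\rceil$ and $k=8m$. A $[[k,1]]$ code of distance at least $m+1$ exists by the Gilbert–Varshamov argument [17]. Indeed, for a random Clifford circuit, the expected number of errors of weight at most $m$ that are accepted with a faulty output is at most

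$$2^{1-k}\sum_{w\le m}3^w\binom kw\le2^{1-8m}\,21^m\,(8/7)^{8m}<2\cdot4^{-m}<1 .$$

Moreover, $x_f^m\ge2^{11m}n\ge2^kkn$. Proposition IV.2(b) applies, and $k\le8+32\kappa\le40\kappa$. ∎

### 4. Proof of Proposition IV.4

The proof of Proposition IV.1 shows that $\operatorname{Tr}\mathcal E(\omega_S)=a_S+b_S$ vanishes for $|S|\ge2k$. Taking $S=\{1,\dots,n\}$ gives the first claim.

A product of Werner states is a mixture of the states $\omega_S$, in which each $i$ belongs to $S$ independently with probability $F_i\ge1/2$. The success probability is thus at most $\Pr(|S|\le2k-1)$. Hoeffding's inequality gives the second claim. ∎

### 5. Proof of Proposition IV.5

For $k=1$, pair $i$ is kept with weight proportional to $1/\epsilon_i$, which gives the stated infidelity.

Conversely, the guarantee implies $(1+x_i)B\le C'(A+B)$ for each $i$. The right side is affine in $x_i$, so $B$ cannot depend on $x_i$. Thus $B=b_\emptyset>0$, and Lemma A.1 gives $A=a_\emptyset+\sum_ia_{\{i\}}x_i$.

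Letting $x_i\to\infty$ yields $b_\emptyset\le C'a_{\{i\}}$. Summing over $i$ and using Eq. (2), we find $nb_\emptyset\le C'A(\mathbf 1)\le C'b_\emptyset$. Hence $C'\ge n$. ∎
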